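\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\K{{\mathbb K}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\A{{\bf A}}
\def\B{{\bf B}}
\def\Q{{\bf Q}}
\def\M{{\bf M}}
\def\OO{{\bf O}}
\def\PP{{\mathcal P}}
\def\ad{\operatorname{ad}}
\def\<{\langle}
\def\>{\rangle}

\title[Finite generation of age algebras]
{Hopf algebras of words\\ and finite generation of age algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the relational structures whose age algebra is finitely
generated, which solves a problem of Pouzet and Thi\'ery. They are those with
a finite kernel and a polynomially bounded profile in which no small set
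separates a large monomorphic family of small sets into two halves. For a
graph, the last condition says that no vertex has both many neighbours and
many non-neighbours in a clique or an independent set.

The proof realizes the age algebra in a Hopf algebra of words. Polynomial
growth forces the letters to commute, and words then have a unique
factorization into prime letters. It follows that an age algebra of polynomial
growth with empty kernel lies between the invariant ring of a finite
permutation group and a monomial multiple of this ring.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

A large number of graded commutative algebras have a basis indexed by the
isomorphism types of a family of finite structures, the product counting the
ways of cutting a structure into two pieces. Symmetric and quasi-symmetric
polynomials, shuffle algebras and invariant rings of permutation groups are of
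this kind. They are all instances of Cameron's \emph{age algebra}
\cite{Cam81,Cam97}, which is attached to an arbitrary relational structure
$R$. Its Hilbert function is the \emph{profile} of $R$, the number of types of
$n$-element substructures \cite{Pou06}.

A finitely generated age algebra has a polynomially bounded profile, but the
converse is false, and the question of finite generation has been settled in
two cases. For homogeneous structures, that is, for permutation groups,
Falque and Thi\'ery \cite{FT} proved that polynomial growth is sufficient, as
Macpherson \cite{Mac} had asked. For structures with a finite monomorphic
decomposition, Pouzet and Thi\'ery \cite{PT1,PT2} found a combinatorial
criterion. Here the type of a subset depends only on the sizes of its
intersections with finitely many blocks, so that the algebra is given from the
start as a subring of a polynomial ring. The second problem listed in the
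introduction of \cite{PT2} asks for a combinatorial criterion valid for all
relational structures. As pointed out there, both behaviours occur among the
graphs which have no such decomposition.

We solve this problem by a method borrowed from combinatorial Hopf algebras.
Novelli and Thibon \cite{NT}, extending \cite{DHT}, realize the Hopf algebra
of parking functions by summing the words on an ordered alphabet which have a
given normal form. The coproduct comes from the ordered sum of two alphabets,
smaller algebras come from congruences on words, and free generators come from
factorizations into primes. An age algebra need not be a Hopf algebra, but we
shall see that it is enough to realize it inside one.

The answer is as follows. Say that a family of disjoint $k$-sets is
\emph{monomorphic} if the type of a union of its members depends only on their
number, and that $R$ is \emph{transparent} if no set of bounded size can tell
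apart the two halves of arbitrarily large such families
(Definition~\ref{def-transp}). Then \emph{the age algebra of $R$ is finitely
generated if and only if $R$ has a finite kernel, has a polynomially bounded
profile, and is transparent} (Theorem~\ref{main}). No assumption is made on
the signature. Transparency can fail in two ways. Two letters may become equal
in a substructure, or a prime letter may factorize in a substructure. The
second obstruction does not exist in the setting of \cite{PT2}.

Some ingredients have been used before in this subject. Pouzet \cite{Pou08}
encoded subsets by words and used a shuffle argument to show that an age
algebra with empty kernel is a domain. Pouzet and Thi\'ery \cite{PT2} used the
doubling of the alphabet to put a coproduct on certain age algebras. We also
rely on two theorems of Pouzet, which are recalled below.

\smallskip
After the preliminaries, Section~\ref{sec-hopf} sets up the realization and
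shows that the letters commute. Section~\ref{sec-prime} introduces prime
letters and describes age algebras of polynomial growth up to a monomial
factor. The criterion is proved in Section~\ref{sec-fg}. In
Section~\ref{sec-appl}, we make it explicit for graphs and show how it
relates to the two known cases.

\section{Preliminaries}

\subsection{Notations}

The ground field $\K$ has characteristic $0$. A \emph{relational structure}
$R$ is a set $E$ with a family of finitary relations. The \emph{type} of a
finite subset of $E$ is the isomorphism class of the induced structure, and a
subset of type $\tau$ is a \emph{copy} of $\tau$. The \emph{age} of $R$ is the
set of all types, and the \emph{profile} $\varphi(n)$ is the number of types
of size $n$. As in \cite{PT2}, we assume that $\varphi(n)$ is finite, and we
leave aside the trivial case where $E$ is finite. The \emph{kernel} of $R$ is
the set of those $a\in E$ which belong to all the copies of some type.

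We write $n_\tau(X)$ for the number of copies of $\tau$ in $X$. Two finite
subsets have the same type, written $X\sim Y$, if and only if
$n_\tau(X)=n_\tau(Y)$ for all $\tau$.

\subsection{Age algebras}

Let $x_a$ ($a\in E$) be commuting variables with $x_a^2=0$, and let
$x_X=\prod_{a\in X}x_a$. The \emph{set algebra} of $E$ consists of the series
$f=\sum_X f(X)x_X$ of bounded degree. The \emph{age algebra} $\A(R)$ is the
subalgebra with basis
\begin{equation}
\OO_\tau=\sum_{X\text{ of type }\tau}x_X\,.
\end{equation}
It depends only on the age. If a set of types is closed under taking
substructures, the $\OO_\tau$ indexed by the other types span an ideal.

\subsection{Multichains}

A structure on $F\sqcup(V\times\NN)$, where $F$ and $V$ are finite, is an
\emph{almost multichain} if, for every strictly increasing partial map $h$ of
$\NN$, the map which fixes $F$ pointwise and sends $(a,i)$ to $(a,h(i))$ is an
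isomorphism between induced substructures.

\begin{theorem}[Pouzet, see \cite{Pou06}]
\label{pou-chain}
If $R$ has a polynomially bounded profile, and either a finite kernel or a
bounded signature, then it has the same age as an almost multichain.
\end{theorem}

A \emph{transversal} of a family of sets is a set meeting all its members.
The support of $f$ is the family of all $X$ such that $f(X)\ne0$.

\begin{theorem}[Pouzet \cite{Pou08}]
\label{pou-dom}
For all $m,n$ there is an integer $t$ with the following property. If $f$ and
$g$ are nonzero homogeneous elements of degrees $m$ and $n$ in the set algebra
of a set with at least $m+n$ elements, and if $fg=0$, then their supports have
a common transversal of size at most $t$.
\end{theorem}

\subsection{Transparent structures}

A family of pairwise disjoint $k$-subsets of $E$ will be called
\emph{monomorphic} if, for each $j$, all the unions of $j$ of its members have
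the same type.

\begin{definition}
\label{def-transp}
A set $Z$ \emph{separates} a family $X_1,\ldots,X_n,Y_1,\ldots,Y_n$ if it is
disjoint from its members and $Z\cup X_i\not\sim Z\cup Y_j$ for all $i,j$.
The structure $R$ is \emph{transparent} if for all $k$ and $l$ there is an $n$
such that no $l$-set separates a monomorphic family of $2n$ sets of size $k$.
\end{definition}

This is a property of the age.

For example, let $R_0$ be the structure on $\{a,b,c\}\times\NN$ with a unary
relation marking the points $(c,j)$, and with the hyperedges
$\{(a,i),(b,i),(c,j)\}$ for all $i,j$. It is an almost multichain with
$F=\emptyset$. It is not transparent: $n$ pairs $\{(a,i),(b,i)\}$ and $n$
pairs $\{(a,j),(a,j')\}$, all disjoint, form a monomorphic family, which is
separated by any marked point.

\section{The Hopf algebra of a multichain}
\label{sec-hopf}

In this section and the next one, we fix an almost multichain on
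$F\sqcup(V\times\NN)$ with a polynomially bounded profile.

\subsection{The algebra $\Q$}

Let $L$ be the set of nonempty subsets of $V$. Its elements will be called
\emph{letters}. The \emph{rows} of a finite set $X\subset V\times\NN$ are its
nonempty intersections with the sets $V\times\{i\}$. Reading them by
increasing $i$, we obtain a word $w(X)$ on $L$, whose \emph{size} is $|X|$.
This makes sense with any infinite ordered alphabet $I$ in place of $\NN$. Set
\begin{equation}
\M_w(I)=\sum_{X\subset V\times I,\ w(X)=w}x_X\,.
\end{equation}
The coefficient of $x_X$ in $\M_u\M_v$ depends only on $w(X)$, so that the
$\M_w$ form a basis of a commutative algebra $\Q$, graded by size and
independent of $I$.

For example, writing $[ab]$ for the letter $\{a,b\}$,
\begin{equation}
\M_{[a]}\M_{[b]}=\M_{[a][b]}+\M_{[b][a]}+\M_{[ab]}\,,\qquad
\M_{[a]}\M_{[a]}=2\,\M_{[a][a]}\,.
\end{equation}

\subsection{The coproduct and the graded dual}

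On the ordered sum of two alphabets, one has
\begin{equation}
\M_w(I'+I'')=\sum_{uv=w}\M_u(I')\,\M_v(I'')\,.
\end{equation}
Deconcatenation is therefore a morphism of algebras, and $\Q$ is a connected
graded commutative Hopf algebra. By the Hopf--Leray theorem \cite{MM}, it is a
polynomial algebra on homogeneous generators.

The graded dual is the free associative algebra $\K\<L\>$, the words being
dual to the $\M_w$. The coproduct of a letter $S$ is the sum of the
$S'\otimes S''$ over all decompositions $S=S'\sqcup S''$, where the empty set
stands for $1$. It is cocommutative, so that the convolution logarithm of the
identity maps $S$ to a primitive element
\begin{equation}
\label{psi}
\psi_S=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}
\sum_{S=S_1\sqcup\cdots\sqcup S_k}S_1\cdots S_k\qquad(S_i\in L)\,.
\end{equation}
By triangularity, the $\psi_S$ generate $\K\<L\>$.

\subsection{Commutation of the letters}

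We identify a word $w$ with any $X\subset V\times\NN$ such that $w(X)=w$.
Write $u\equiv v$ if there is an isomorphism from $F\cup u$ to $F\cup v$ which
fixes $F$ pointwise.

\begin{theorem}
\label{commute}
For all letters $S,T$ and all words $x,y$, one has $xSTy\equiv xTSy$.
\end{theorem}

\begin{proof}
The sums of the $\M_w$ over the classes of $\equiv$ span a subalgebra $\A^F$
of $\Q$. Its dimension in degree $n$ is at most
$(n+|F|)^{|F|}\varphi(n+|F|)$, so its transcendence degree is finite. Let
$\Q^{c}$ be the subalgebra of $\Q$ generated by the elements of degree at most
$c$. For $c$ large, it contains a transcendence basis of $\A^F$. Since $\Q$ is
a polynomial ring over $\Q^c$, it then contains $\A^F$.

Let $J$ be the largest two-sided ideal of $\K\<L\>$ orthogonal to $\A^F$. We
have to show that $\K\<L\>/J$ is commutative. As $\Q^c$ is a subcoalgebra, its
orthogonal is a two-sided ideal, hence is contained in $J$. In degrees greater
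than $c$, the algebra $\Q^c$ is spanned by products of elements of positive
degree. Therefore, $J$ contains all the homogeneous primitive elements of
degree greater than $c$.

We prove by induction on $|S|$ that $S$ is central modulo $J$. By
(\ref{psi}) and the induction hypothesis, the derivations $\ad S$ and
$\ad\psi_S$ coincide on the quotient. Now, $(\ad\psi_S)^c(\psi_T)$ is
primitive of degree greater than $c$. Being nilpotent on a set of generators,
the derivation $\ad S$ is locally nilpotent on the quotient. Hence, for some
$m$,
\begin{equation}
\label{adnil}
\sum_{i=0}^m(-1)^i\binom mi S^{m-i}\,T\,S^i\in J\,.
\end{equation}
Let $f\in\A^F$ be the sum of a class. By (\ref{adnil}), the function
$i\mapsto\<f,xS^iTS^{n-i}y\>$ on $\{0,\ldots,n\}$ is a polynomial of degree
less than $m$. It takes only the values $0$ and $1$, so it is constant if
$n\ge2m$. Thus,
\begin{equation}
\label{far}
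xS^i\,ST\,S^jy\equiv xS^i\,TS\,S^jy\qquad\text{for }i+j\ge2m\,.
\end{equation}
Let us count on each side of (\ref{far}) the subsets which belong to the class
of $xSTy$. For $i,j\ge0$, each of these numbers is a fixed finite linear
combination of products $\binom i\alpha\binom j\beta$, where $\alpha$ and
$\beta$ are the numbers of rows used in $S^i$ and $S^j$. The two polynomials
agree for $i+j\ge 2m$, hence also at $i=j=0$. This means that $xTSy$ is in the
class of $xSTy$.
\end{proof}

The hypothesis on the growth is needed. For example, in the graph where
$(a,i)$ is adjacent to $(b,j)$ for $i<j$, the word $[a][b]$ is an edge and
$[b][a]$ is not.

From now on, \emph{words are commutative}. A \emph{context} $z$ is a subset of
$F$ together with a word, and $zw$ is obtained by adding the letters of $w$ on
new rows. The type of $zw$ is well defined.

\subsection{A realization by commutative polynomials}
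\label{sec-real}

A \emph{complex} is a set $\Gamma\subseteq L$ which contains the nonempty
subsets of each of its letters. Let $W_\Gamma=\NN^\Gamma$ be the monoid of
words on $\Gamma$. The types of these words index a basis of a quotient
$\A_\Gamma$ of the age algebra.

Let $\Lambda_\Gamma$ be the space of series $f$ of bounded degree, restricted
to the sets whose rows are in $\Gamma$, such that $f(X)$ depends only on the
commutative word of $X$. It is an algebra, which contains $\A_\Gamma$ by
Theorem~\ref{commute}. A product $\M_{S_1}\cdots\M_{S_k}$ is a positive
multiple of the sum of the rearrangements of $S_1\cdots S_k$, plus terms with
fewer letters. So $\Lambda_\Gamma$ is the polynomial algebra on the $\M_S$,
$S\in\Gamma$.

With $f\in\Lambda_\Gamma$, we associate the function on $W_\Gamma$
\begin{equation}
\label{hat}
\hat f(X)=\sum_{Y\subseteq X}f(Y)\,,\quad\text{so that}\quad
f(X)=\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\hat f(Y)\,.
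\end{equation}
Thus, $\OO_\tau$ gives $n_\tau$, and $\M_S$ gives the number $r_S$ of rows
whose letter contains $S$. The $r_S$ are linear coordinates on $\K^\Gamma$. We
give $r_S$ the weight $|S|$, and call \emph{leading form} of a polynomial its
component of highest weight.

\begin{lemma}
\label{lead}
The map $f\mapsto\hat f$ is a linear bijection from $\Lambda_\Gamma$ onto the
polynomial functions on $W_\Gamma$. If $r_S$ is identified with $\M_S$, the
leading form of $\hat f$ is the top homogeneous component of $f$. Moreover,
$f\in\A_\Gamma$ if and only if $\hat f(w)$ depends only on the type of $w$.
\end{lemma}

\begin{proof}
One has $\hat f\hat g=\hat h$, where $h(X)=\sum_{Y\cup Y'=X}f(Y)g(Y')$. For
homogeneous $f$ and $g$, the series $h-fg$ has degree less than
$\deg f+\deg g$. Hence $r_{S_1}\cdots r_{S_k}$ is the image of
$\M_{S_1}\cdots\M_{S_k}$ plus terms of lower degree. This gives the first two
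assertions, and the last one follows from (\ref{hat}).
\end{proof}

In the same way, for a context $z$, the number $n_\tau(zw)$ is a polynomial of
degree at most $|\tau|$ in the multiplicities of the letters of $w$.

\section{Prime letters}
\label{sec-prime}

\subsection{A congruence on words}

Fix a complex $\Gamma$. For $u,v\in W_\Gamma$, set
\begin{equation}
u\approx_\Gamma v\quad\Longleftrightarrow\quad
uw\sim vw\ \text{ for all }w\in W_\Gamma\,.
\end{equation}
This is a congruence. A letter $S\in\Gamma$ is \emph{prime} (for $\Gamma$) if
there is no decomposition $S=S'\sqcup S''$ into two letters such that
$S\approx_\Gamma S'S''$. Let $\PP=\PP_\Gamma$ be the set of prime letters
modulo $\approx_\Gamma$. Each word is congruent to a product of prime letters.

For example, in $R_0$ with $\Gamma=L$, the three classes of prime letters are
those of $[a]\approx_L[b]$, of $[c]$, and of $[ab]$. For
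$\Gamma=\{[a],[b],[ab]\}$, there is only one class, since
$[ab]\approx_\Gamma[a][b]$.

If $X$ is a product of prime letters, its \emph{content} $\mu(X)\in\NN^\PP$
records the number of its letters in each class. The content determines the
type, and $n_\tau$ is a polynomial in $\mu$ of degree at most $|\tau|$. A
\emph{symmetry} is a map
\begin{equation}
\gamma(\mu)=\pi\mu+\beta\,,
\end{equation}
where $\pi$ is a permutation of $\PP$ and $\beta\in\ZZ^\PP$, such that
$n_\tau\circ\gamma=n_\tau$ for all $\tau$. The symmetries form a group $G$.

\subsection{Isomorphisms between large words}

Say that $X$ is \emph{$N$-rich} if, for each $P\in\PP$, at least $N$ rows of
$X$ contain a prime letter of class $P$. Say that a permutation $\pi$ of $\PP$
is \emph{admissible} if for each $P$ there is a bijection from a letter of $P$
to a letter of $\pi P$ which maps the prime subsets of any class $P'$ to prime
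subsets of class $\pi P'$.

\begin{proposition}
\label{rigid}
The group $G$ is finite, and the linear parts of its elements are admissible.
There is an integer $N$ such that, if $X\sim Y$ are products of prime letters
and $X$ is $N$-rich, then $\mu(Y)\in G\mu(X)$.
\end{proposition}

\begin{proof}
Let $d=|V|$ and let $\sigma:X\to Y$ be an isomorphism. A \emph{piece} is a
nonempty subset of a row of $X$. Its \emph{tile} $\theta$ consists of its
letter $S$, called the source, and of the map which sends each nonempty
$S'\subseteq S$ to the word $\theta(S')$ of the image by $\sigma$ of the
corresponding subset of the piece. The number of possible tiles is bounded by
a constant $t$.

Two pieces are \emph{independent} if they lie in different rows and no row of
$Y$ meets both their images. A piece is independent of all the pieces but at
most $D=2^{d+1}d^2$. Choose $\delta$ such that, whenever
$u\not\approx_\Gamma v$ are words with at most two letters, one has
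$uw\not\sim vw$ for some product $w$ of at most $\delta$ prime letters. Call a
tile \emph{frequent} if it is the tile of at least $B=(\delta+2)D$ pieces.
The restrictions of a frequent tile are frequent. Given frequent tiles
$\theta_1,\ldots,\theta_k$ with sources $S_1,\ldots,S_k$, where
$k\le\delta+2$, we can choose one after another pairwise independent pieces
with these tiles. Restricting $\sigma$ to their union, we get
\begin{equation}
\label{transport}
S_1\cdots S_k\sim\theta_1(S_1)\cdots\theta_k(S_k)\,.
\end{equation}
If $X$ is $N$-rich, each class $P$ contains the source of a tile $\theta_P$
which occurs in at least $N/t$ rows. We take $N\ge tB$, so that the $\theta_P$
are frequent.

\smallskip
(1) \emph{Let $u,v$ be products of at most two sources of frequent tiles, and
let $u',v'$ be the products of the corresponding images. If
$u'\approx_\Gamma v'$, then $u\approx_\Gamma v$.}
Indeed, let $w$ be a product of at most $\delta$ prime letters. We may assume
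that they are sources of tiles $\theta_P$. If $w'$ is the product of their
images, (\ref{transport}) gives $uw\sim u'w'\sim v'w'\sim vw$.

\smallskip
(2) \emph{If a frequent tile $\theta$ has a prime source $S$, then $\theta(S)$
is a prime letter.}
Otherwise, $\theta(S)$ has several letters or is a letter which is not prime.
In both cases there is a decomposition $S=S'\sqcup S''$ such that
$\theta(S)\approx_\Gamma\theta(S')\theta(S'')$. By (1), this implies
$S\approx_\Gamma S'S''$.

\smallskip
Let $\pi P$ be the class of the image of $\theta_P$. By (1), the map $\pi$ is
injective, hence is a permutation of $\PP$. A tile whose image is a single
letter is a bijection between two letters, and if it is frequent, its inverse
is a frequent tile of $\sigma^{-1}$. So each class contains the source of a
frequent tile of $\sigma^{-1}$, and (1) and (2) hold for $\sigma^{-1}$ as
well. Applying (1) to $\sigma^{-1}$, we see that \emph{every} frequent tile
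with source in $P$ has its image in $\pi P$. This applies to the restrictions
of the $\theta_P$ to prime subsets, so that $\pi$ is admissible.

At most $tB$ rows of $X$ have a tile which is not frequent, and the same is
true in $Y$. By (2), a row $Z$ of $X$ with a frequent tile is mapped into a
row $Z'$ of $Y$, and if the tile of $Z'$ is also frequent, then $\sigma Z=Z'$.
Call such rows \emph{matched}. The unions $X_0$ and $Y_0$ of the unmatched
rows have at most $b=(d+1)tB$ rows each, and $\sigma X_0=Y_0$. Hence,
\begin{equation}
\mu(Y)=\gamma(\mu(X))\,,\quad\text{where}\quad
\gamma(\mu)=\pi\mu+\mu(Y_0)-\pi\mu(X_0)\,.
\end{equation}

There are finitely many maps $\mu\mapsto\pi\mu+\beta$ with all
$|\beta_P|\le b$. Choose $\delta'$ such that each of them which is not a
symmetry moves some $n_\tau$ with $|\tau|\le\delta'$, and set
$N=t(b+\delta')$. Let $\nu\in\NN^\PP$ have sum at most $\delta'$. We can
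choose, in distinct matched rows, $\nu_P$ pieces with tile $\theta_P$ for each
$P$. Their union with $X_0$ has content $\mu(X_0)+\nu$, and its image has
content $\gamma(\mu(X_0)+\nu)$. So $n_\tau-n_\tau\circ\gamma$ vanishes at all
the points $\mu(X_0)+\nu$. For $|\tau|\le\delta'$, this polynomial has degree
at most $\delta'$, and must be zero. Therefore, $\gamma$ is a symmetry.

We have proved that $\mu(Y)\in G_0\,\mu(X)$ for a finite set $G_0$ of
symmetries with admissible linear parts. Finally, let $\gamma\in G$. For all
$\mu$ with large coordinates, $\mu$ and $\gamma(\mu)$ are the contents of two
words of the same type, so that $\gamma(\mu)\in G_0\,\mu$. These $\mu$ are not
covered by finitely many proper affine subspaces, whence $\gamma\in G_0$.
\end{proof}

\subsection{Unique factorization}

\begin{corollary}
\label{unique}
Two congruent products of prime letters have the same content. Hence, $\mu$
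extends to a morphism from $W_\Gamma$ onto $\NN^\PP$, and
$u\approx_\Gamma v$ if and only if $\mu(u)=\mu(v)$.
\end{corollary}

\begin{proof}
Let $u\approx_\Gamma v$, and let $\kappa$ be an $N$-rich product of prime
letters. The words $\kappa u^iv^{n-i}$ have the same type, so their contents
lie in one orbit of $G$. For $n\ge|G|$, this forces $\mu(u)=\mu(v)$.
\end{proof}

For $P\in\PP$, set
\begin{equation}
p_P=\sum_{S\in P}r_S\,.
\end{equation}
This form is homogeneous, and $p_P(u)$ is the number of subsets of $u$ whose
content is the unit vector $e_P$.

\begin{lemma}
\label{pinv}
If $u\approx_\Gamma v$, then $p_P(u)=p_P(v)$.
\end{lemma}

\begin{proof}
Being finite, $G$ contains no nontrivial translation. By avoiding finitely
many proper affine subspaces, we can choose an $N$-rich product $\kappa$ of
prime letters such that $\gamma(\mu(\kappa)+e_P)\ne\mu(\kappa)+\mu(u')$ for
all $\gamma\ne1$ in $G$ and all subsets $u'$ of $u$ or $v$. Let $\tau$ be the
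type of content $\mu(\kappa)+e_P$. By Proposition~\ref{rigid}, $\kappa u'$ has
type $\tau$ exactly when $\mu(u')=e_P$. Thus,
\begin{equation}
p_P(u)=\sum_{\kappa'\subseteq\kappa}(-1)^{|\kappa\setminus\kappa'|}\,
n_\tau(\kappa'u)\,,
\end{equation}
and similarly for $v$. But $\kappa'u\sim\kappa'v$ for all $\kappa'$.
\end{proof}

We can therefore write $p_P=\sum_{P'}c_{P,P'}\,\mu_{P'}$, where $c_{P,P'}$ is
the number of prime subsets of class $P$ in any letter of $P'$. The relation
$c_{P,P'}>0$ is a partial order $P\le P'$ on $\PP$. The matrix $(c_{P,P'})$ is
unitriangular, so that the $p_P$ are linear coordinates on $\K^\PP$, and
$p_P=\mu_P$ when $P$ is maximal. If $\mu_P\ge N$ for all maximal $P$, every
product of prime letters of content $\mu$ is $N$-rich. We shall then say that
$\mu$ is \emph{rich}.

An admissible permutation preserves the sizes of the letters and satisfies
$c_{\pi P,\pi P'}\ge c_{P,P'}$. Summing over all pairs shows that equality
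holds. Consequently, a symmetry permutes the $p_P$ up to additive constants,
and it preserves their weights and the set of maximal classes.

\subsection{Algebraic structure of $\A_\Gamma$}

Let $\Pi$ be the permutation group formed by the linear parts of the
symmetries. Set
\begin{equation}
\B_\Gamma=\K[\,p_P\mid P\in\PP_\Gamma\,]\,,\qquad
q_\Gamma=\prod_{P\text{ maximal}}p_P\,.
\end{equation}
We regard $\B_\Gamma$ as a graded subalgebra of $\Lambda_\Gamma$ through the
identification of $r_S$ with $\M_S$.

\begin{theorem}
\label{sandwich}
There is an integer $m\ge1$ such that
\begin{equation}
q_\Gamma^{\,m}\,\B_\Gamma^{\Pi}\ \subseteq\ \A_\Gamma\ \subseteq\
\B_\Gamma^{\Pi}\,.
\end{equation}
\end{theorem}

\begin{proof}
The function $n_\tau$ is a polynomial in $\mu$, hence in the $p_P$, and it is
invariant under $G$. Its leading form $\OO_\tau$ is then in
$\B_\Gamma^\Pi$.

Conversely, let $h\in\B_\Gamma^\Pi$ be homogeneous, and consider the
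$G$-invariant polynomial
\begin{equation}
H(\mu)=\frac1{|G|}\sum_{\gamma\in G}h(\gamma(\mu))\ \cdot
\prod_{\gamma\in G}\ \prod_{P\text{ maximal}}\ \prod_{i=0}^{N-1}
\bigl(\gamma(\mu)_P-i\bigr)\,.
\end{equation}
It vanishes at every $\mu\in\NN^\PP$ which is not rich. Let $\mu$ and $\nu$ be
the contents of two words of the same type. If one of them is rich, they are
in the same orbit. Otherwise, $H$ vanishes at both. So $H$ depends only on the
type, and by Lemma~\ref{lead}, its leading form $q_\Gamma^{N|G|}h$ belongs to
$\A_\Gamma$.
\end{proof}

If the kernel is empty, every type has a copy disjoint from any given finite
set (see \cite{Pou08}). In this case $\A_L$ is the whole age algebra.

For example, in $R_0$, set $p_1=r_{[a]}+r_{[b]}$, $p_2=r_{[c]}$ and
$p_3=r_{[ab]}$. The type of a word is equivalent to the datum of
$(p_1,p_2,p_3)$ if $p_2>0$, and to that of $p_1$ if $p_2=0$. Here $\Pi$ is
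trivial, $q_L=p_2p_3$, and
\begin{equation}
\label{exR0}
\A(R_0)=\K[p_1]+p_2\,\K[p_1,p_2,p_3]\,.
\end{equation}
This algebra is not finitely generated, since all the $p_2p_3^n$ are
indecomposable.

\section{Finitely generated age algebras}
\label{sec-fg}

\subsection{The kernel}

\begin{lemma}
\label{kernel}
If $\A(R)$ is finitely generated, the profile of $R$ is polynomially bounded
and its kernel is finite.
\end{lemma}

\begin{proof}
By Noether normalization, $\A(R)$ is a finite module over a graded polynomial
subalgebra $D$, which gives the first assertion. A homogeneous series whose
support has a finite transversal is nilpotent. So the support of a nonzero
homogeneous element of $D$ has no finite transversal, and this remains true
after restriction to $E\setminus\{a\}$.

Let $J_a$ be the kernel of this restriction on $\A(R)$. It is spanned by the
$\OO_\tau$ such that all the copies of $\tau$ contain $a$. By
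Theorem~\ref{pou-dom}, the graded $D$-module $\A(R)/J_a$ is torsion-free.
Suppose that the kernel of $R$ contains distinct points $a_1,a_2,\ldots$, and
let $I_n=J_{a_1}\cap\cdots\cap J_{a_n}$. All the $\A(R)/I_n$ are torsion-free,
so that the rank drops at each strict inclusion $I_{n+1}\subset I_n$. The
sequence is therefore stationary. Its intersection is zero, as no finite set
contains all the $a_i$. But $I_n\ne0$: it contains $\OO_\tau$ for the type
$\tau$ of $X_1\cup\cdots\cup X_n$, where $X_i$ is a finite set all of whose
copies contain $a_i$. This is a contradiction.
\end{proof}

\subsection{The criterion}

In an almost multichain with a polynomially bounded profile, write
$u\approx v$ if $zu\sim zv$ for all the contexts $z$, including those which
meet $F$. This is again a congruence. Denote by $\<S,T\>$ the smallest complex
containing $S$ and $T$, and set $\<S\>=\<S,S\>$.

\begin{theorem}
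\label{main}
For a relational structure $R$, the following are equivalent.
\begin{itemize}
\item[(i)] The age algebra $\A(R)$ is finitely generated.
\item[(ii)] The kernel of $R$ is finite, its profile is polynomially bounded,
and $R$ is transparent.
\item[(iii)] The profile of $R$ is polynomially bounded, and $R$ has the age
of an almost multichain whose letters satisfy
\begin{align}
S\approx_{\<S,T\>}T\ &\Longrightarrow\ S\approx T\,,\label{cond-a}\\
S\approx_{\<S\>}S'S''\ &\Longrightarrow\ S\approx S'S''
\qquad(S=S'\sqcup S'')\,.\label{cond-b}
\end{align}
\end{itemize}
In this case, (\ref{cond-a}) and (\ref{cond-b}) hold in every almost
multichain which has the age of $R$.
\end{theorem}

For example, $R_0$ satisfies (\ref{cond-a}) but not (\ref{cond-b}), in
agreement with (\ref{exR0}). If we add the edges $\{(a,i),(b,i)\}$ as a binary
relation, the letter $[ab]$ stays prime in $\<[ab]\>$, and the age algebra
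becomes $\K[p_1,p_2,p_3]$.

By Lemma~\ref{kernel} and Theorem~\ref{pou-chain}, each of the three
conditions implies that $R$ has the age of an almost multichain with a
polynomially bounded profile. We fix any such structure, and consider the
property
\begin{equation}
\label{star}
u\approx_\Gamma v\ \Longrightarrow\ u\approx v\qquad
\text{for all complexes $\Gamma$ and all $u,v\in W_\Gamma$.}
\end{equation}
It is equivalent to the conjunction of (\ref{cond-a}) and (\ref{cond-b}).
Indeed, by Corollary~\ref{unique}, the congruence $\approx_\Gamma$ is
generated by relations of the forms $S\approx_\Gamma T$ and
$S\approx_\Gamma S'S''$, and each of them remains valid in the smallest
complex containing its letters. The theorem is thus a consequence of
Lemma~\ref{kernel} and of the next three propositions.

\subsection{Transparency}

\begin{proposition}
Property (\ref{star}) holds if and only if $R$ is transparent.
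\end{proposition}

\begin{proof}
If $u\approx_\Gamma v$ and $zu\not\sim zv$, then in $zu^nv^n$ the copies of
$u$ and $v$ form a monomorphic family separated by $z$, for every $n$.

Conversely, suppose that for some $k$ and $l$, the almost multichain contains
arbitrarily large monomorphic families of $k$-sets separated by $l$-sets $Z$.
Discard the members which meet $F$, or which meet a set $V\times\{i\}$ met by
$Z$. Their number is bounded. Each remaining member shares such a set with at
most $k|V|$ others, and there are finitely many words of size $k$ and contexts
of size $l$. By the pigeonhole principle, we find words $u,v$ and a context
$z$ such that $zu\not\sim zv$, and such that the type of $u^iv^j$ depends only
on $i+j$, for all $i,j\ge0$.

Let $\Gamma$ be the smallest complex containing the letters of $u$ and $v$.
For $i,j\ge N$, we have $p_P(u^iv^j)\ge N$ for all $P\in\PP_\Gamma$, so that
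the content of $u^iv^j$ is rich. By Proposition~\ref{rigid}, the vectors
$i\mu(u)+(n-i)\mu(v)$, for $N\le i\le n-N$, lie in a single orbit of $G$. For
$n$ large, this gives $\mu(u)=\mu(v)$. Hence $u\approx_\Gamma v$, and
(\ref{star}) fails.
\end{proof}

\subsection{Sufficiency}

\begin{proposition}
If (\ref{star}) holds, then $\A(R)$ is finitely generated.
\end{proposition}

\begin{proof}
Under (\ref{star}), each $\approx_\Gamma$ is the restriction of $\approx$.
The prime letters for $\Gamma$ are thus the prime letters for $L$ which belong
to $\Gamma$, and $\PP_\Gamma$ is identified with a subset of the poset
$\PP_L$.

Let $\B$ be the tensor product of $\B_L$ with the set algebra of $F$. We first
check that $\A(R)\subseteq\B$. Let $f\in\Lambda_L$ be the coefficient of
$x_{F'}$ in $\OO_\tau$, where $F'\subseteq F$. Then
\begin{equation}
\hat f(w)=\sum_{F''\subseteq F'}(-1)^{|F'\setminus F''|}\,n_\tau(F''w)
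\end{equation}
is invariant under $\approx$, that is, under $\approx_L$. It is therefore a
polynomial in the $p_P$. By Lemma~\ref{lead}, the homogeneous element $f$ is
in $\B_L$.

Next, we show that the homogeneous elements of positive degree of $\A_L$ have
no common zero $\xi=(\xi_P)\ne0$ over the algebraic closure of $\K$, where
$\xi_P$ is the value of $p_P$. Given such a zero, let $\mathcal I$ be the
lower ideal of $\PP_L$ generated by the classes $P$ such that $\xi_P\ne0$. Let
$\Gamma$ be the complex formed by the letters all of whose prime subsets have
their class in $\mathcal I$. By Lemma~\ref{pinv}, it contains all the letters
of each class of $\mathcal I$, so that $\PP_\Gamma=\mathcal I$. The
restriction from $\Lambda_L$ to $\Lambda_\Gamma$ maps $\A_L$ onto $\A_\Gamma$.
It sends $p_P$ to $p_P$ for $P\in\mathcal I$, and to $0$ otherwise. So the
evaluation at $\xi$ factors through $\B_\Gamma$, and it vanishes on the
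homogeneous elements of positive degree of $\A_\Gamma$. By
Theorem~\ref{sandwich}, one of these is a power of $q_\Gamma$. But
$\xi_P\ne0$ for each maximal element $P$ of $\mathcal I$, which is a
contradiction.

Since the $x_a$ for $a\in F$ are nilpotent, the Nullstellensatz now shows that
the homogeneous elements of positive degree of $\A(R)$ generate an ideal of
finite codimension in $\B$. By the graded Nakayama lemma, $\B$ is a finite
module over $\A(R)$. The Artin--Tate lemma \cite{AT} implies that $\A(R)$ is
finitely generated.
\end{proof}

\subsection{Necessity}

\begin{proposition}
If $\A(R)$ is finitely generated, then (\ref{star}) holds.
\end{proposition}

\begin{proof}
Suppose that $u\approx_\Gamma v$ and $zu\not\sim zv$, and let
$r=|\PP_\Gamma|$. The types of the subsets of the $zw$, for $w\in W_\Gamma$,
index a basis of a quotient $\A'$ of $\A(R)$. We estimate their number in two
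ways.

The kernel of the projection $\A'\to\A_\Gamma$ is spanned by types all of
whose copies in the $zw$ meet $z$. Its $(|z|+1)$-st power is zero. Since
$\A_\Gamma\subseteq\B_\Gamma$, the finitely generated algebra $\A'$ has Krull
dimension at most $r$. Hence it has $O(n^r)$ basis elements of degree at most
$n$.

Now fix a letter in each class of $\PP_\Gamma$, and use these letters to
regard $\kappa\in\NN^r$ as a word. Let $\tau$ be the type of $zu$. The
polynomial
\begin{equation}
h(\kappa,i,j)=n_\tau(z\kappa u^iv^j)
\end{equation}
has degree at most $|\tau|$, and satisfies $h(0,1,0)=1$ and $h(0,0,1)=0$. So
$(\partial_i-\partial_j)h\ne0$, and the restriction of this polynomial to the
hyperplane $i+j=n$ is nonzero for all large $n$. Fix such an $n$. For all
$\kappa\in\{N,\ldots,n\}^r$ but $O(n^{r-1})$, the polynomial
$i\mapsto h(\kappa,i,n-i)$ is not constant, and it takes at least $n/|\tau|$
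values on $\{0,\ldots,n\}$. The words $w=\kappa u^iv^{n-i}$, which have size
$O(n)$, thus give at least $\varepsilon n^{r+1}$ different pairs
$(\kappa,n_\tau(zw))$, for some $\varepsilon>0$ independent of $n$.

The type of $zw$ accounts for a bounded number of these pairs. Indeed, it
determines $n_\tau(zw)$. Moreover, $w$ is isomorphic to a set obtained by
deleting $|z|$ points from a fixed copy of this type. Such a deletion can
change the intersection with $F$ and the multiplicities of the letters only in
boundedly many ways, so that there are boundedly many possibilities for the
type of $w$. As $\mu(w)=\kappa+n\mu(u)$ is rich, each of them leaves at most
$|G|$ values for $\kappa$.

So $\A'$ has at least $\varepsilon'n^{r+1}$ basis elements of degree $O(n)$,
for some $\varepsilon'>0$, which contradicts the first estimate.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Graphs, blocks and groups}
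\label{sec-appl}

\subsection{Graphs}

For graphs, transparency has to be tested only for $k=l=1$.

\begin{corollary}
The age algebra of a graph is finitely generated if and only if its profile is
polynomially bounded and there is an $n$ such that no vertex has both $n$
neighbours and $n$ non-neighbours in a clique or in an independent set.
\end{corollary}

\begin{proof}
The conditions are necessary by Theorem~\ref{main}. Conversely, a graph with a
polynomially bounded profile has the age of an almost multichain in which all
the permutations of $\NN$ induce automorphisms \cite{Pou06}. For $a\in V$, let
$\epsilon(a,b)\in\{0,1\}$ be the adjacency of $(a,i)$ with $b$ if $b\in F$,
and with $(b,j)$, $j\ne i$, if $b\in V$. Call the function $\epsilon(a,\cdot)$
the \emph{colour} of the vertices $(a,i)$. Our hypothesis says that $a,b\in V$
have the same colour as soon as
$\epsilon(a,a)=\epsilon(a,b)=\epsilon(b,b)$.

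Say that two vertices $(a,i)$ and $(b,i)$ form an \emph{exceptional pair} if
their adjacency is not $\epsilon(a,b)$. Let $\nu(w)$ be the vector counting,
by isomorphism classes, the connected components of the coloured graph of
exceptional pairs of $w$. It is additive, and it determines the type of $zw$
for each context $z$.

Let $u\approx_\Gamma v$ and $X_i=u^iv^{n-i}$, where $i$ and $n-i$ are large.
Two different colours $\epsilon(a,\cdot)$ and $\epsilon(b,\cdot)$ already
differ at $a$ or at $b$. So two vertices of $X_i$ have the same colour exactly
when their neighbourhoods in $X_i$ differ by at most $2|V|$ vertices.
Moreover, $\epsilon$ is the majority adjacency between two colour classes, or
inside one. An isomorphism $X_i\to X_j$ therefore permutes the colours and
preserves the exceptional pairs. Hence the vectors $i\nu(u)+(n-i)\nu(v)$ take
at most $|V|!$ values. This gives $\nu(u)=\nu(v)$, so that $u\approx v$, and
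(\ref{star}) holds.
\end{proof}

For example, the age algebra of infinitely many triangles sharing one vertex
is finitely generated. It is no longer so if one adds infinitely many isolated
vertices.

\subsection{Finite monomorphic decompositions}

Suppose that the type of a subset of the almost multichain depends only on its
intersection with $F$ and on its number of points in each block
$\{a\}\times\NN$. This is the situation studied in \cite{PT2}. Each letter is
then congruent to the product of its singletons, so that (\ref{cond-b}) always
holds, and (\ref{cond-a}) is needed only for singletons. If the blocks are as
few as possible, the criterion says that the union of two of them never has a
profile identically equal to $1$.

\subsection{Orbit algebras}

The orbit algebra of a permutation group is the algebra of its invariants in
the set algebra. It is the age algebra of a homogeneous structure $R$. When
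there is no finite orbit, Theorem~\ref{sandwich} gives a short proof of the
finite generation theorem of Falque and Thi\'ery.

\begin{corollary}[see \cite{FT}]
If a permutation group has no finite orbit and a polynomially bounded profile,
its orbit algebra is the invariant ring $\B_L^\Pi$.
\end{corollary}

\begin{proof}
The kernel is empty, so that $\A(R)=\A_L\subseteq\B_L^\Pi$. Let
$h\in\B_L^\Pi$ be homogeneous. Both $g=q_L^m$ and $f=gh$ are in $\A(R)$. Each
finite subset $Y$ of $R$ embeds in $V\times\NN$, so that the equation $gh_Y=f$
has a homogeneous solution in the set algebra of $Y$. The support of $g$ has
no finite transversal. By Theorem~\ref{pou-dom}, the solution is unique once
$Y$ contains enough disjoint members of this support. These solutions are
therefore the restrictions of a single series $\tilde h$ on $R$, which is the
only homogeneous solution of $g\tilde h=f$. By uniqueness, it is invariant
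under the group. Thus $\tilde h\in\A(R)$, and $h=\tilde h$ since $\B_L$ is a
domain.
\end{proof}

\end{document}
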